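\documentclass[10pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\br}[1]{B^{+}_{#1}}
\newcommand{\dbr}[1]{B^{+*}_{#1}}
\newcommand{\unit}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfv}{\mathsf{v}}
\newcommand{\muk}{\mu_{n,k}}
\newcommand{\mui}{\mu_{n,\infty}}
\DeclareMathOperator{\re}{Re}

\title{Uniform measures on braid monoids\\ with many strands}
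\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\begin{center}\textbf{Abstract}\end{center}
Abbes, Gou\"ezel, Jug\'e and Mairesse proved that, for a fixed number $n$ of
strands, the first Garside factors of a uniform positive braid of length $k$
converge to a Markov chain as $k\to\infty$. We find the exact range of
validity of this approximation when $n$ grows, together with the length
$L\geq n$ of the observed part of the normal form. The error in total
variation is $o(1)$ from length $k$ on if and only if
$k-L\gg\min(n^{1/2}L^{3/4},n^2)$. For a fixed number of factors the threshold
is $k\asymp n^{5/4}$, and we compute the limiting error across it. For dual
braids, the error is exponentially small in $k-L$, uniformly in~$n$.
\end{abstract}

\section{Introduction}

Let $\br n$ be the monoid of positive braids on $n$ strands. It is generated
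by $\sigma_1,\dots,\sigma_{n-1}$, subject to:
\[
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}\,,\qquad
\sigma_i\sigma_j=\sigma_j\sigma_i\quad\text{if }|i-j|\geq2\,.
\]
Write $\muk$ for the uniform distribution on its elements of length~$k$, and
$X_1,X_2,\dots$ for the factors of the Garside normal form. The main theorem
of Abbes, Gou\"ezel, Jug\'e and Mairesse~\cite{AGJM17} states that, for
fixed~$n$, the measures $\muk$ converge weakly to a measure $\mui$ on infinite
braids, under which $(X_j)_{j\geq1}$ is an explicit Markov chain. It also
covers the dual braid monoid $\dbr n$ of Birman, Ko and Lee~\cite{BKL}. Anyone
who wishes to apply it to a braid of a given size meets the following question:
\begin{quotation}
How long must a braid on $n$ strands be, for a prescribed part of its normal
form to follow the limiting Markov chain?
\end{quotation}

We measure the prescribed part by its number of crossings. Let $\Pi_L$ be the
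shortest initial segment $(X_1,\dots,X_T)$ of the normal form whose total
length is at least~$L$, and put:
\[
d_n(k,L)=\text{total variation distance between the laws of $\Pi_L$ under
$\muk$ and under $\mui$}\,.
\]
The weak convergence of~\cite{AGJM17} says precisely that $d_n(k,L)\to0$ as
$k\to\infty$, when $n$ and $L$ are fixed.

\medskip

That theorem was prompted by experiments of Gebhardt and Tawn~\cite{GT}, which
involve up to $30$ strands and already display a marked dependence on~$n$. Its
authors later extended it to irreducible Artin-Tits monoids and to some other
monoids, and added a central limit theorem~\cite{AGJM19}. Abbes~\cite{Abbes}
studied the same convergence for paths in weighted graphs. These works rest on
the spectral theory of one fixed matrix and give no control in~$n$. What is
known for large $n$ concerns counting. Flores and
Gonz\'alez-Meneses~\cite{FGM} proved that the growth rate of $\br n$ tends to
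$3.2336\ldots$, by relating braids to the leading root of the partial theta
function, a series studied by Sokal~\cite{Sokal} and by
Prellberg~\cite{Prellberg}. For the neighbouring model of directed animals, a
Markovian local limit of unbounded width was built by H\'enard, Maurel-Segala
and Singh~\cite{HMS}. We know of no earlier estimate of $d_n(k,L)$ that is
uniform in~$n$.

\medskip

We answer the question as follows. Let $n\to\infty$, and let $k$ and $L\geq n$
depend on $n$ in an arbitrary way. (The first factor alone has mean length of
order~$n$.) Then, in~$\br n$ (Theorem~\ref{thm:main}):
\begin{equation}\label{eq:intro}
\sup_{k'\geq k}d_n(k',L)\longrightarrow0
\quad\iff\quad
\frac{k-L}{\min(n^{1/2}L^{3/4},\,n^2)}\longrightarrow+\infty\,.
\end{equation}
Hence, for $n^{5/4}\ll k\ll n^2$, the Markov chain describes the normal form up
to length $o(k^{4/3}n^{-2/3})$ and no further. For $k\gg n^2$, it describes
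everything but a final part with length of order~$n^2$. Below $n^{5/4}$ it
fails for the very first factor. More precisely, for fixed $j$ there is a
constant $\I_j>0$ such that the distance between the two laws of
$(X_1,\dots,X_j)$ is
\[
2\Phi\Bigl(\frac{\sqrt{\I_j}\,n^{5/2}}{8k^2}\Bigr)-1+o(1)
\]
uniformly in~$k$, where $\Phi$ is the standard normal distribution function
(Theorem~\ref{thm:profile}). The two monoids, which behave alike for fixed~$n$,
now differ: in $\dbr n$ one has $d_n(k,L)\leq Ce^{-c(k-L)}$ with absolute
constants (Theorem~\ref{thm:exp}).

Here is where the exponents come from. For $n\ll k\ll n^2$, the measure $\muk$
resembles a Boltzmann measure whose parameter is below the critical one by an
amount of order $(n/k)^2$. The likelihood ratio between two Boltzmann measures
on the first $j$ factors is a product over the \emph{gaps} between the descents
of~$X_j$. A gap of size $m$ accounts for about $m^2$ crossings, and for about
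$m^4$ units of Fisher information. If gaps have a single scale, this scale is
$L/n$ and the information is $L^3/n^2$, so that the change of parameter is
detected when $k^4\lesssim n^2L^3$. The main difficulty is to show that gaps do
have a single scale, uniformly in $n$ and~$j$. We obtain this by bounding gaps
in terms of the displacements of strands, and displacements in terms of gaps.

\medskip

Section~\ref{sec:prelim} fixes notation and introduces gaps.
Section~\ref{sec:mobius} collects estimates on M\"obius polynomials, and
Section~\ref{sec:gaps} bounds the size of gaps. Finite uniform distributions
are compared with Boltzmann measures in Section~\ref{sec:boltz}. The three
theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:ext} lists
what remains open.

\section{Normal forms, gaps and uniform measures}\label{sec:prelim}

The facts recalled in this section are standard; see~\cite{AGJM17,BKL,DDGKM}.
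Throughout the paper, $c$ and $C$ are positive constants that may change from
line to line. In asymptotic statements, all parameters are functions of
$n\to\infty$, and we pass to subsequences freely.

\subsection{Normal sequences}

In either monoid, $\Sigma$ is the set of generators, $\unit$ the unit, $|y|$
the length of~$y$, and $\leq$ the left divisibility order, which is a lattice
order. We put $\Delta_K=\bigvee K$ for $K\subseteq\Sigma$, and
$\Delta=\Delta_\Sigma$. The divisors of $\Delta$ are the \emph{simple} braids.
The Garside factors of $y$ are the simple braids defined by
$X_1\cdots X_j=y\wedge\Delta^j$, and we set $S_j=|X_1\cdots X_j|$. The
\emph{height} $\tau(y)$ is the least $j\geq0$ such that $y\leq\Delta^j$. Thus
$\tau(\unit)=0$, unlike in~\cite{AGJM17}.

For $J\subseteq\Sigma$, a braid is \emph{$J$-reduced} if it has no left divisor
in~$J$. For $x$ simple, let
\[
J(x)=\{\sigma\in\Sigma : x\sigma\text{ is simple}\}.
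\]
Then $x\Delta_{J(x)}$ is simple, and $J(x)=\Sigma$ only for $x=\unit$. A
sequence $\bx=(x_1,\dots,x_j)$ of simple braids is \emph{normal} if each
$x_{i+1}$ is $J(x_i)$-reduced. We always write $x=x_1\cdots x_j$ and
$J(\bx)=J(x_j)$. The braids with $(X_1,\dots,X_j)=\bx$ are exactly the products
$xy$ with $y$ a $J(\bx)$-reduced braid.

By inclusion-exclusion, the formal sum of all $J$-reduced braids is
$\bigl(\sum_{K\subseteq J}(-1)^{|K|}\Delta_K\bigr)\sum_yy$. Sorting braids by
their first $j$ factors, and cancelling the invertible series $\sum_yy$, we
get an identity between finite sums:
\begin{equation}\label{eq:formal}
\sum_{\bx=(x_1,\dots,x_j)\text{ normal}}\ \sum_{K\subseteq J(\bx)}
(-1)^{|K|}\,x\Delta_K=\unit\,.
\end{equation}
Let $H_J(t)=\sum_{K\subseteq J}(-1)^{|K|}t^{|\Delta_K|}$, so that
$H_n=H_\Sigma$ is the M\"obius polynomial. The generating series of $J$-reduced
braids is $Q_J=H_J/H_n$. In particular $1/H_n=\sum_k\lambda_n(k)t^k$ counts all
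braids.

\subsection{Gaps}\label{sec:defgaps}

In $\br n$, the \emph{gaps} of $J\subseteq\Sigma$ are the intervals of
$\{1,\dots,n\}$ obtained by joining $i$ to $i+1$ whenever $\sigma_i\in J$. In
$\dbr n$, simple braids correspond to non-crossing partitions. The set $J(x)$
consists of the generators $\sigma_{u,v}$ with $u,v$ in the same block of
$x^{-1}\Delta$, and these blocks are called the gaps of~$J(x)$. In both cases,
if $m_1,m_2,\dots$ are the sizes of the gaps, then
\begin{equation}\label{eq:prod}
H_J=\prod_iH_{m_i}\,,\qquad\sum_im_i=n\,,\qquad\text{where }H_0=H_1=1.
\end{equation}

Let $y\in\br n$ and let $I$ be an interval of $\{1,\dots,n\}$. We denote by
$y_I$ the greatest left divisor of $y$ in the submonoid generated by the
$\sigma_i$ with $i,i+1\in I$. This submonoid is a copy of $\br{|I|}$, the normal
form of $y_I$ is the same in both monoids, and
$(y\wedge\Delta^j)_I=y_I\wedge\Delta^j$. If $I_1,I_2,\dots$ are the gaps
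of~$J$, then $y=y_{I_1}y_{I_2}\cdots y'$ with $y'$ a $J$-reduced braid, and the
factors of this decomposition can be chosen freely.

\paragraph*{Example for $n=3$.}
In $\br3$ we have $J(\sigma_1)=J(\sigma_2\sigma_1)=\{\sigma_2\}$, with gaps
$\{1\}$ and $\{2,3\}$. For $j=1$, the image of \eqref{eq:formal} under
$y\mapsto t^{|y|}$ is $(1-2t+t^3)+2(t+t^2)(1-t)+t^3=1$.

\subsection{Uniform measures}

We use the following results of~\cite[Corollary~3.5, Theorems~4.8
and~4.11]{AGJM17}, valid in both monoids for $n\geq3$. The polynomial $H_n$ has
a unique root $q_n$ of smallest modulus, which is positive and simple. For
$0<t<q_n$, let $\nu_t=\nu_{n,t}$ be the \emph{Boltzmann measure}, with weights
$H_n(t)t^{|y|}$, and let $\nu_{q_n}=\mui$. Then, for $\bx$ normal and
$0<t\leq q_n$:
\begin{equation}\label{eq:cyl}
\nu_t(\bx):=\nu_t\bigl((X_1,\dots,X_j)=\bx\bigr)=t^{|x|}H_{J(\bx)}(t)\,,
\end{equation}
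and this is positive if $x_j\neq\unit$. In $\br n$, under $\nu_t$ with $t<q_n$,
the braids $y_{I_1},y_{I_2},\dots,y'$ of \S\,\ref{sec:defgaps} are independent
and $y_I$ has law $\nu_{|I|,t}$.

For $x_j\neq\unit$, counting the braids that begin with $\bx$ gives:
\begin{equation}\label{eq:ratio}
\frac{\muk(\bx)}{\mui(\bx)}=\frac{U_{J(\bx)}(k-|x|)}{U_\emptyset(k)}\,,
\qquad\text{where}\quad
U_J(a)=\frac{-q_nH_n'(q_n)}{H_J(q_n)}\;q_n^{a}\,[t^a]Q_J(t)\,.
\end{equation}

Total variation distances are normalized to lie in $[0,1]$, and
$\|\cdot\|_j$ denotes the distance between laws of $(X_1,\dots,X_j)$. On braids
of length less than~$L$, we give $\Pi_L$ a special value; hence $d_n(k,L)=1$
for $k<L$. The segment $\Pi_L$ determines $(X_1,\dots,X_j)$ when
$S_{j-1}<L\leq|y|$, and it is determined by $(X_1,\dots,X_j)$ when $S_j\geq L$.
Therefore, for every $j\geq1$:
\begin{equation}\label{eq:sandwich}
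\|\muk-\mui\|_j-\mui(S_{j-1}\geq L)\ \leq\ d_n(k,L)\ \leq\
\|\muk-\mui\|_j+\mui(S_j<L)\,.
\end{equation}

\section{M\"obius polynomials for many strands}\label{sec:mobius}

From now on the monoid is $\br n$, except in \S\,\ref{sec:dual} and in
Theorem~\ref{thm:exp}.

\subsection{The critical point}

Bronfman's recursion $\sum_{i=0}^m(-1)^it^{i(i-1)/2}H_{m-i}=0$, for $m\geq1$
(see~\cite{AGJM17,FGM}), means that
\[
\sum_{m\geq0}H_m(t)z^m=\frac1{\Theta(z,t)}\,,\qquad
\Theta(z,t)=\sum_{i\geq0}(-z)^it^{i(i-1)/2}\,.
\]
Write $(a;t)_i=\prod_{h=0}^{i-1}(1-at^h)$. An identity of Heine
\cite[Lemma~2.1]{Sokal} states that, for $|t|<1$ and $|tz|<1$:
\[
\Theta(z,t)=(t;t)_\infty(tz;t)_\infty\bigl(F(z,t)-z\bigr),\qquad
F(z,t)=1+\sum_{i\geq1}\frac{t^i}{(t;t)_i\,(tz;t)_{i-1}}\,.
\]
The series $F$ has non-negative coefficients. The use of this positivity is due
to Sokal~\cite{Sokal}, and Prellberg~\cite{Prellberg} derived from it the
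square-root singularity of the leading root. We need the following form of that
analysis.

\begin{lemma}\label{lem:theta}
There are $q\in(0,1)$, $r>1$ and $s_0>0$ with the following properties.
\begin{enumerate}
\item Uniformly for complex $|s|\leq s_0$ and for $m\geq0$:
\begin{equation}\label{eq:sinh}
H_m(qe^{-s})=A\rho^{-m}h_m(s)\,,\qquad
h_m(s)=\frac{\sinh((m+\beta)w)}{w}+O(e^{-cm})\,.
\end{equation}
Here $A,\rho,\beta,w^2$ are holomorphic functions of~$s$, real for real~$s$,
with $A(0)>0$, $\rho(0)=r$ and $w^2=s+O(s^2)$.
\item Every $t_0\neq q$ with $|t_0|\leq q$ has a neighbourhood on which
$H_m(t)=B(t)\zeta(t)^{-m}(1+O(e^{-cm}))$, with $B$ and $\zeta$ holomorphic and
non-vanishing. For small $s>0$ we have $\zeta(qe^{-s})=\rho e^{-w}$, with $w>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in(0,1)$, the function $F(z,t)/z$ tends to infinity at both ends of
$(0,1/t)$, and its minimum is continuous in~$t$. This minimum is less than $1$
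for small~$t$ (take $z=2$), and it always exceeds $t(1+t)$. Hence it equals $1$
for some $t=q$. At a point $r$ where it is reached, $F(r,q)=r$ and
$F_z(r,q)=1$.

Let $|t|\leq q$ with $t\neq q$. Since $F$ contains the terms $1+t$, we have
$|F(z,t)|<r$ for $|z|=r$. By Rouch\'e's theorem, $\Theta(\cdot,t)$ has a single
zero $\zeta(t)$ in $|z|\leq r$, which is simple and interior. Cauchy's formula
on $|z|=r$ gives the estimate in point~2.

For $|z|\leq r$ and $z\neq r$, positivity of the coefficients gives
$|F(z,q)-r|<F_z(r,q)|z-r|=|z-r|$, the inequality being strict because of the
term in~$z^2$. So, for some $r'>r$, the only zero of $\Theta(\cdot,q)$ in
$|z|\leq r'$ is~$r$. It is a double zero, with $\Theta_{zz}(r,q)>0$. By the
Weierstrass preparation theorem, for small $s$ and $\xi$:
\[
\Theta(\rho e^\xi,qe^{-s})=(\xi^2-w^2)E(\xi,s)\,,
\]
with $\rho(s)$, $w^2(s)$ and $E$ holomorphic and real on the reals,
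$\rho(0)=r$, $w^2(0)=0$ and $E(0,0)>0$. The equation
$2t\,\Theta_t=z^2\Theta_{zz}$, evaluated at $(r,q)$, shows that $w^2$ has
derivative $1$ at~$0$. Cauchy's formula on $|z|=r'$ now gives:
\[
H_m(qe^{-s})=\frac{\rho^{-m}}{2w}
\Bigl(\frac{e^{mw}}{E(-w,s)}-\frac{e^{-mw}}{E(w,s)}\Bigr)+O(r'^{-m})\,.
\]
This is \eqref{eq:sinh}, with $A=(E(w,s)E(-w,s))^{-1/2}$ and
$e^{2\beta w}=E(w,s)/E(-w,s)$. Both $A$ and $\beta$ are even in~$w$, hence
holomorphic in~$s$. For $s>0$, the smaller of the two zeros is $\rho e^{-w}$.
\end{proof}

We shrink $s_0$ whenever needed. Let
$\psi(u)=\sinh(\sqrt u)/\sqrt u=\prod_{p\geq1}(1+u/(\pi p)^2)$. By
\eqref{eq:sinh}, locally uniformly in $u\in\mathbb C$:
\begin{equation}\label{eq:scaling}
\frac{r^m\,H_m(qe^{-u/m^2})}{A(0)\,m}\xrightarrow[m\to\infty]{}\psi(u)\,.
\end{equation}
The lemma shows that $H_m$ has no root in $[0,q]$ for large~$m$. As $q_m$ is
non-increasing, $q_m>q$ for all~$m$, and \eqref{eq:scaling} gives
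$\log(q_m/q)\asymp m^{-2}$ for $m\geq2$. Thus $q=0.3092\ldots$ is the inverse
of the constant of~\cite{FGM}. We only use $q<1/2$, which follows from
$H_4(1/2)=-1/64$.

Put $\Lambda_m(s)=\log\bigl(H_m(qe^{-s})/H_m(q)\bigr)$. Then $e^{-\Lambda_m}$ is
the Laplace transform of the length under $\nu_{m,q}$. Let $\sfa_m$ and $\sfv_m$
be the mean and the variance of this length.

\begin{lemma}\label{lem:cumulants}
We have $\sfa_m\leq Cm^2$ and $\sfv_m\leq Cm^4$. For complex $|s|\leq c/m^2$, and
also for all real $s\geq0$:
\begin{equation}\label{eq:taylor}
\Lambda_m(s)=\sfa_ms-\tfrac12\sfv_ms^2+O(m^6|s|^3)\,.
\end{equation}
Under $\nu_{m,q}$, the variable $|y|/m^2$ converges in law, as $m\to\infty$, to
a variable $\Gamma$ with a continuous density which is positive on $(0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{eq:scaling}, the functions $u\mapsto\Lambda_m(u/m^2)$ are holomorphic
and uniformly bounded on a fixed disc. Cauchy's estimates give the bounds for
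$|s|\leq c/m^2$. For $s\geq c/m^2$, use $0\leq\Lambda_m(s)\leq\sfa_ms$, which
follows from Jensen's inequality. Finally, $1/\psi$ is the Laplace transform of
a sum of independent exponential variables with rates $(\pi p)^2$, $p\geq1$.
\end{proof}

\subsection{An expansion over the roots}

\begin{proposition}\label{prop:roots}
For large~$n$, there are real roots $t_p=qe^{-s_p}$ of $H_n$, for
$1\leq p\leq p_n$ with $p_n\asymp n$ and $t_1=q_n$, and there are numbers
$\gamma_p$, such that uniformly in $J\neq\Sigma$ and $a\geq n^2$:
\begin{equation}\label{eq:expansion}
U_J(a)=1+\sum_{p=2}^{p_n}\gamma_p\,\phi_p(J)\,e^{-a(s_1-s_p)}+O(e^{-ca})\,,
\qquad\phi_p(J)=\frac{H_J(t_p)}{H_J(t_1)}\,.
\end{equation}
For $p\geq2$ we have $|\gamma_p|,|\phi_p(J)|\leq e^{Cp}$ and
$s_1-s_p\geq cp^2/n^2$. For fixed~$p$, we have $n^2s_p\to-\pi^2p^2$ and
$\gamma_p\to(-1)^{p+1}p^2$. In particular, $U_J(a)=1+O(e^{-ca/n^2})$ for
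$a\geq n^2$.
\end{proposition}

\begin{proof}
\emph{Location of the roots.}\quad The main term of $h_n(s)$ is
$(n+\beta)\psi(n^2g_n(s))$, where $g_n=(1+\beta/n)^2w^2$. We may assume that
$|g_n'-1|\leq1/10$ on $|s|\leq s_0$. So the zeros of the main term are the real
points $g_n^{-1}(-\pi^2p^2/n^2)$, $p\geq1$, and they are simple. Surround each
of them with an open disc of radius~$n^{-3}$. For $|s|\leq s_0/2$ outside these
discs, the main term has modulus at least $n^{-C}$, because
$|\sinh z|\geq c\min(1,\operatorname{dist}(z,\ii\pi\mathbb Z))$. By Rouch\'e's
theorem, each disc contained in $|s|\leq s_0/2$ holds exactly one zero $s_p$
of~$h_n$, which is real by symmetry. The claims on the $s_p$ follow.

Choose $\delta\in(0,s_0/8)$ so small that $qe^{2\delta}<1$, and that the disc
$|t|\leq qe^{2\delta}$ is covered by $\{qe^{-s}:|s|<s_0/2\}$ and by finitely
many neighbourhoods from Lemma~\ref{lem:theta}, point~2. The small discs have
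total diameter $O(n^{-2})$, so some circle $|t|=R_n\in[qe^\delta,qe^{2\delta}]$
avoids their images. On this circle $|H_n|\geq C^{-n}$, and the roots inside it
are $t_1,\dots,t_{p_n}$, with $p_n\asymp n$.

\emph{Values at the roots.}\quad Write $w(s_p)=\ii\omega_p$, with
$\omega_p\asymp p/n$, and $\beta_p=\beta(s_p)$. The equation $h_n(s_p)=0$ gives
$(n+\beta_p)\omega_p=p\pi+O(\omega_pe^{-cn})$. Hence, for $1\leq m<n$:
\begin{equation}\label{eq:sym}
h_m(s_p)=\frac{\sin((m+\beta_p)\omega_p)}{\omega_p}+O(e^{-cm})
=(-1)^{p+1}\frac{\sin((n-m)\omega_p)}{\omega_p}+O(e^{-cm})\,.
\end{equation}
So $|h_m(s_p)|\leq C\min(m,n-m)$ and $h_m(s_1)\geq c\min(m,n-m)$. For
bounded~$m$, the last inequality comes instead from $H_m(q)>0$. Since
$\rho(s_p)/\rho(s_1)=\exp O(p^2/n^2)$, we obtain:
\[
|H_m(t_p)/H_m(t_1)|\leq C\exp(Cmp^2/n^2)\,.
\]
If $m\leq cn/p$, then $t_p\leq q_m$, and this ratio lies in $[0,1]$ because
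$1/H_m$ has non-negative coefficients. At most $Cp$ gaps are larger than
$cn/p$, and $p=O(n)$. Thus \eqref{eq:prod} yields $|\phi_p(J)|\leq e^{Cp}$.

Put $\gamma_p=t_1H_n'(t_1)/(t_pH_n'(t_p))$. We have
$\psi'(-\pi^2p^2)=(-1)^{p+1}/(2\pi^2p^2)$. Differentiating \eqref{eq:sinh},
whose error term is holomorphic, gives
$|H_n'(t_p)|\asymp\rho(s_p)^{-n}n^3/p^2$, whence $|\gamma_p|\leq e^{Cp}$. The
limit of $\gamma_p$ follows from~\eqref{eq:scaling}.

\emph{Conclusion.}\quad Apply the residue theorem to $Q_J(t)t^{-a-1}$ on
$|t|\leq R_n$. The roots give the explicit terms of~\eqref{eq:expansion}. Since
$|H_J|\leq2^n$ on the circle and $H_J(q_n)\geq C^{-n}$, the circle contributes
$O(C^n(q_n/R_n)^a)$ to $U_J(a)$. This is $O(e^{-ca})$ for $a\geq n^2$.
\end{proof}

\subsection{The dual monoid}\label{sec:dual}

\begin{proposition}\label{prop:dual}
In $\dbr n$, uniformly in $n\geq3$, in $a,L\geq1$, and in $J=J(x)$ with
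$x\neq\unit$ simple:
\[
U_J(a)=1+O(e^{-ca})\,,\qquad
\mui(\Pi_L\text{ has length at least }L+a)\leq Ce^{-a}\,.
\]
\end{proposition}

\begin{proof}
For bounded~$n$, this holds because $q_n$ is a simple dominant root and simple
braids have bounded length. Let $n$ be large and put $N=n(n-1)$. The dual
M\"obius polynomial is
$H_m(t)=\sum_{p<m}\frac{(m-1+p)!}{(m-1-p)!\,p!\,(p+1)!}(-t)^p$,
see~\cite[\S\,3.2]{AGJM17}. In other words:
\[
H_m(t)=\HH\bigl(m(m-1)t,\,t\bigr),\qquad
\HH(u,t)=\sum_{p\geq0}\frac{(-1)^p}{p!\,(p+1)!}\prod_{i=0}^{p-1}\bigl(u-i(i+1)t\bigr).
\]
The function $\HH$ is holomorphic for $u\in\mathbb C$ and $|t|<1$, and
$\HH(0,t)=1$. Moreover $\HH(u,0)=\mathrm J_1(2\sqrt u)/\sqrt u$, with
$\mathrm J_1$ the Bessel function, so its zeros $u_1<u_2<\cdots$ are positive
and simple. Fix $R\in(u_1,u_2)$. By Hurwitz's theorem, $q_n$ is the only root of
$H_n$ in $|t|\leq R/N$. We have $Nq_n\to u_1$, $-q_nH_n'(q_n)\asymp1$, and
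$|H_n|\geq c$ on $|t|=R/N$.

Let $m_1$ be the largest gap size of~$J$. Put $\alpha_i=m_i(m_i-1)/N$ and
$\varepsilon=1-\alpha_1>0$. Then $\sum_{i\geq2}\alpha_i\leq\varepsilon$, and
$\alpha_i\leq1/2$ for $i\geq2$. On $|t|\leq R/N$ we have
$H_{m_1}=H_n+O(\varepsilon)$ and $H_{m_i}=1+O(\alpha_i)$, hence
$H_J=H_n+O(\varepsilon)$. The functions $\alpha\mapsto\HH(\alpha Nq_n,q_n)$
equal $1$ at $0$, vanish at~$1$, and converge in $C^1[0,1]$ to
$\HH(\alpha u_1,0)$. They are therefore at least $c(1-\alpha)$ on $[0,1]$, and
at least $e^{-C\alpha}$ on $[0,1/2]$. Thus $H_J(q_n)\geq c\varepsilon$. The
residue theorem, applied to $(Q_J-1)t^{-a-1}$ on $|t|\leq R/N$, gives
$U_J(a)=1+O((Nq_n/R)^a)$.

A simple braid of length $p$ is the least upper bound of $p$ generators: take a
spanning tree of each block. At most $\varepsilon N/2$ generators lie
outside~$J$. So there are at most $(\varepsilon N/2)^p/p!$ simple $J$-reduced
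braids of length~$p$. Recall that $0\leq H_m(q_n)\leq1$ for $m\leq n$. By
\eqref{eq:cyl}, whatever the past, the next factor has length $p\geq1$ with
probability at most $(\varepsilon Nq_n/2)^p/(c\varepsilon\,p!)\leq C^p/p!$.
Under $\mui$, the sequence $(S_j)_{j\geq0}$ visits each integer less than $L$
at most once. Summing over these integers gives the second claim.
\end{proof}

\paragraph*{Example for $n=3$.}
Let $J$ have gaps of sizes $1$ and~$2$. In $\br3$ we find $Q_J=1/(1-t-t^2)$ and
$U_J(a)=1-(-q_3^2)^{a+1}$. In $\dbr3$ we find $Q_J=1/(1-2t)$ and $U_J(a)=1$.

\subsection{A bound on characteristic functions}

\begin{lemma}\label{lem:smooth}
There are $c>0$ and $m_0$ such that the following holds in~$\br n$. If
$m_0\leq m\leq n/16$, if all gaps of $J$ have size at most~$m$, and if
$t=qe^{-s}$ with $0\leq s\leq m^{-2}$, then:
\[
|Q_J(te^{-\ii\theta})|\leq\frac{Q_J(t)}{1+cnm^3\theta^2}\qquad\text{for }|\theta|\leq\pi\,.
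\]
\end{lemma}

\begin{proof}
Let $a,b\in[m,2m]$ be integers and let $Q=H_aH_b/H_{a+b}$, a series with
non-negative coefficients. We first show that the characteristic function
$\varphi(u)=Q(te^{-\ii u/m^2})/Q(t)$ satisfies
\begin{equation}\label{eq:pair}
|\varphi(u)|\leq(1+cu^2)^{-1/4}\qquad\text{for }|u|\leq\pi m^2.
\end{equation}
By \eqref{eq:scaling}, $Q(t)\asymp m$. If $m^{-2}\leq|\theta|\leq s_0/2$, we can
choose $w=w(s+\ii\theta)$ with $\re w\geq|w|/2\geq c|\theta|^{1/2}\geq c/m$.
Then \eqref{eq:sinh} gives $|h_i(s+\ii\theta)|\asymp e^{i\re w}/|w|$ for
$i\in\{a,b,a+b\}$, so that $|Q(te^{-\ii\theta})|\leq C|\theta|^{-1/2}$. The same
bound holds for $s_0/2\leq|\theta|\leq\pi$ by Lemma~\ref{lem:theta}, point~2.
Hence $|\varphi(u)|\leq C|u|^{-1/2}$ for $1\leq|u|\leq\pi m^2$. This implies
\eqref{eq:pair} outside a fixed bounded interval.

If \eqref{eq:pair} failed on that interval for all $c$ and $m_0$, there would be
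a sequence of parameters with $m\to\infty$, $u\to u_0$ and
$(1-|\varphi(u)|^2)/u^2\to0$. Let $T$ be a random variable with characteristic
function $|\varphi|^2$. By \eqref{eq:scaling}, along a subsequence, $T$ converges
in law to some~$T_\infty$. The characteristic function of $T_\infty$ vanishes
at infinity, so $T_\infty$ has no atom. By Fatou's lemma:
\[
\liminf\frac{1-|\varphi(u)|^2}{u^2}=\liminf\E\frac{1-\cos uT}{u^2}
\geq\E\frac{1-\cos u_0T_\infty}{u_0^2}>0\,,
\]
where the last fraction means $T_\infty^2/2$ if $u_0=0$. This contradiction
proves~\eqref{eq:pair}.

Now let $N=\lfloor n/(4m)\rfloor\geq4$. Merging consecutive gaps of~$J$, we
obtain $J'\supseteq J$ whose first $2N$ gaps have sizes in $[m,2m]$. Merging
these in pairs, we obtain $J''\supseteq J'$. In the product
\[
Q_J=(H_J/H_{J'})\,(H_{J'}/H_{J''})\,(H_{J''}/H_n)\,,
\]
each factor counts reduced braids in a submonoid, and so has non-negative
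coefficients. The middle one is a product of $N$ series of the form~$Q$. Hence
$|Q_J(te^{-\ii\theta})|/Q_J(t)\leq(1+cm^4\theta^2)^{-N/4}$, and Bernoulli's
inequality concludes.
\end{proof}

\section{The size of gaps}\label{sec:gaps}

From now on, $\PP$ and $\E$ refer to a braid $y\in\br n$ with law $\nu_{n,q}$,
which is a finite braid since $q<q_n$. Given $j\geq1$, we write
$x=X_1\cdots X_j$, and $m_1,m_2,\dots$ for the sizes of the gaps of $J(X_j)$.

\subsection{The scale attached to a height}

Let $f_j(b)=\nu_{b,q}(\tau<j)$. If $\tau(y)<j$ then $\tau(y_I)<j$ for every
interval~$I$. By independence, $f_j(b+b')\leq f_j(b)f_j(b')$. Since
$f_j(2)=1-q^j$ lies in $(1/2,1)$, the following definition makes sense.

\begin{definition}
The \emph{scale at height $j$} is the largest integer $b_j\geq2$ such that
$f_j(b_j)\geq1/2$.
\end{definition}

The sequence $(b_j)$ does not depend on~$n$. It is non-decreasing and unbounded,
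and:
\begin{equation}\label{eq:bj}
f_j(b)\leq2^{-\lfloor b/(b_j+1)\rfloor}\,,\qquad b_{j+1}\leq Cb_j\,.
\end{equation}
The first inequality follows from submultiplicativity. For the second one,
append to each braid $z\neq\unit$ a generator outside $J(X_{\tau(z)}(z))$. This
generator becomes a new last factor, so the map is injective and raises the
height by one. Hence $f_{j+1}(b_j+1)\leq1-q/2$, and submultiplicativity applies
again.

\subsection{Displacement of strands}

Let $a\cdot z$ be the final position of the strand of $z$ that starts at
position~$a$, and put $D_a=a\cdot x-a$. The next lemma bounds displacements by
the square root of the size of gaps.

\begin{lemma}\label{lem:disp}
For all $n$ and $j$, we have $\E\sum_aD_a^6\leq C\,\E\sum_im_i^4$.
\end{lemma}

\begin{proof}
For a function $f$ on $\{1,\dots,n\}$, define:
\[
\mathcal A_Jf(b)=\frac1{H_J(q)}\sum_{K\subseteq J}(-1)^{|K|}q^{|\Delta_K|}f(b\cdot\Delta_K)\,.
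\]
This operator fixes constants. Apply the linear form
$z\mapsto q^{|z|}f(a\cdot z)$ to \eqref{eq:formal}. In view of \eqref{eq:cyl},
we get:
\begin{equation}\label{eq:mart}
\E\bigl[\mathcal A_{J(X_j)}f(a\cdot x)\bigr]=f(a)\,.
\end{equation}

Suppose that $b$ is the $i$-th point of a gap of $J$ of size~$m$. Sort the sets
$K$ according to the gap $[b-u,b+u']$ of $K$ that contains~$b$. The half twist
reverses this interval, so $b\cdot\Delta_K=b+u'-u$. Put $\eta_h=r^hH_h(q)$ for
$h\geq0$, and $\eta_h=0$ for $h<0$. Summing over the rest of $K$ gives:
\begin{gather*}
\mathcal A_Jf(b)=\sum_{u,u'\geq0}\kappa_{u+u'}\,\omega(u,u')\,f(b+u'-u)\,,\\
\kappa_h=(-1)^hr^{h+1}q^{h(h+1)/2}\,,\qquad
\omega(u,u')=\frac{\eta_{i-1-u}\,\eta_{m-i-u'}}{\eta_m}\,,
\end{gather*}
where terms with $\omega=0$ are omitted. By \eqref{eq:sinh} at $s=0$, the
sequence $\eta$ is Lipschitz on~$\mathbb Z$, and $\eta_m\geq cm$. Therefore
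\[
0\leq\omega(u,u')\leq Cm\,,\qquad|\omega(u,u')-\omega(u',u)|\leq C|u-u'|\,.
\]
The $\kappa_h$ decay faster than any exponential. Pairing $(u,u')$ with $(u',u)$
in the first sum below, we find:
\[
\sum_{u,u'}\kappa_{u+u'}\,\omega(u,u')\,(u'-u)=O(1)\,,\qquad
\sum_{u,u'}|\kappa_{u+u'}|\,\omega(u,u')\,(u'-u)^6=O(m)\,.
\]

Take $f(b)=(b-a)^6$ in \eqref{eq:mart} and expand the sixth power. If $G_a\geq1$
is the size of the gap that contains $a\cdot x$, we obtain
\[
\E D_a^6\leq C\,\E|D_a|^5+C\,\E\bigl[G_a(1+D_a^4)\bigr]
\leq\tfrac12\E D_a^6+C\,\E G_a^3
\]
by Young's inequality. It remains to note that $\sum_aG_a^3=\sum_im_i^4$.
\end{proof}

In the other direction, we have a deterministic statement.

\begin{lemma}\label{lem:erase}
If all the strands of $x$ that start in an interval $I$ end in the same gap of
$J(X_j)$, then $\tau(y_I)<j$.
\end{lemma}

\begin{proof}
Let $J=J(X_j)$. The braid $x\Delta_J$ is a product of $j$ simple braids, so
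$x\Delta_J\leq\Delta^j$. Erase all the strands that do not start in~$I$. This
operation preserves left divisibility. It maps $\Delta^j$ to $\Delta'^j$, where
$\Delta'$ is the half twist on $|I|$ strands. It maps $x$ to a braid
$x'\geq x_I$ and, by assumption, it maps $x\Delta_J$ to $x'\Delta'$. Thus
$x'\Delta'\leq\Delta'^j$. Conjugation by $\Delta'$ preserves positivity, so
$x'\leq\Delta'^{j-1}$. Therefore $x_I=y_I\wedge\Delta^j$ has height less
than~$j$, which means that the $j$-th factor of $y_I$ is trivial.
\end{proof}

\subsection{Moments of gaps}

\begin{proposition}\label{prop:gaps}
For all $n$ and $j$, and for $1\leq p\leq6$, we have
$\E\sum_im_i^p\leq Cn\,b_j^{p-1}$.
\end{proposition}

\begin{proof}
Since $\sum_im_i=n$, H\"older's inequality reduces the statement to $p=6$. Let
$N_a$ be the size of the longest interval $I\subseteq\{1,\dots,n\}$ with left
end $a$ such that $\tau(y_I)<j$. We have $\PP(N_a\geq b)\leq f_j(b)$, so
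$\E N_a^5\leq Cb_j^5$ by~\eqref{eq:bj}.

Consider a gap of size~$m$. Remove $\lfloor m/3\rfloor$ points at each end, and
call $I$ the remaining interval. Either some strand that starts in $I$ ends
outside the gap, and then $\sum_{a\in I}D_a^6\geq(m/3)^6$. Or $\tau(y_I)<j$ by
Lemma~\ref{lem:erase}, and then
$\sum_{a\in I}N_a^5\geq1^5+\dots+|I|^5\geq(m/3)^6/6$. These intervals are
disjoint, so that $\sum_im_i^6\leq C\sum_a(N_a^5+D_a^6)$. By
Lemma~\ref{lem:disp}:
\[
\E\sum_im_i^6\leq Cnb_j^5+C\,\E\sum_im_i^4\,.
\]
We have $Cm^4\leq m^6/2+C'$ for all~$m$, and there are at most $n$ gaps. The last
term can thus be absorbed.
\end{proof}

By \eqref{eq:cyl}, the density of $\nu_{qe^{-s}}$ with respect to $\PP$ on the
first $j$ factors is
\[
Z(s)=e^{-sS_j}\prod_i\frac{H_{m_i}(qe^{-s})}{H_{m_i}(q)}\,,
\]
an expression which makes sense for all complex~$s$. Put
$M=\sum_i\sfa_{m_i}-S_j$ and $V=\sum_i\sfv_{m_i}$. If $s\geq0$, or if
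$|s|\max_im_i^2\leq c$, then \eqref{eq:taylor} gives:
\begin{equation}\label{eq:logZ}
\log Z(s)=sM-\tfrac12s^2V+O\Bigl(|s|^3\sum_im_i^6\Bigr).
\end{equation}
Differentiating $\E Z(s)=1$ twice at $0$, and using
Proposition~\ref{prop:gaps}, we bound the Fisher information $\I_{n,j}$ of the
first $j$ factors:
\begin{equation}\label{eq:fisher}
\E M=0\,,\qquad\I_{n,j}:=\E M^2=\E V\leq Cnb_j^3\,.
\end{equation}

\begin{corollary}\label{cor:gaps}
There are absolute constants $C$, $c_1>0$ and $b_*$ such that the following holds
whenever $j=j(n)$ satisfies $b_j=o(n)$.
\begin{enumerate}
\item If $s=s(n)$ is real, with $qe^{-s}\leq q_n$ and $s^2nb_j^3\to0$, then
$\|\nu_{qe^{-s}}-\nu_q\|_j\to0$. In particular, $\|\mui-\nu_q\|_j\to0$.
\item For fixed $\varepsilon>0$, we have
$\mui(S_j\geq nb_j/\varepsilon)\leq C\varepsilon^5+o(1)$.
\item If $b_j\geq b_*$, then $\mui(S_j\geq c_1nb_j)\to1$.
\end{enumerate}
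\end{corollary}

\begin{proof}
1. We have $|s|^3nb_j^5=(s^2nb_j^3)^{3/2}(b_j/n)^{1/2}\to0$. So
$|s|^3\sum_im_i^6\to0$ in probability, and \eqref{eq:logZ} applies with
probability tending to~$1$. With \eqref{eq:fisher}, it shows that $Z(s)\to1$ in
probability. Hence the distance, which is $\E(1-Z(s))_+$, tends to~$0$. For
$\mui$, we have $|s|=O(n^{-2})$.

2. By point~1 we may work with~$\PP$. We have $S_j\leq C\sum_im_i^2+|M|$, and
$M/(nb_j)\to0$ in probability by~\eqref{eq:fisher}. Jensen's inequality gives
$(\sum_im_i^2/n)^5\leq\sum_im_i^6/n$. Now apply Proposition~\ref{prop:gaps} and
Markov's inequality.

3. Take $\lfloor n/b_j\rfloor$ disjoint intervals $I$ of size~$b_j$. By
Lemma~\ref{lem:cumulants}, if $b_*$ is large, each $y_I$ satisfies both
$\tau(y_I)<j$ and $|y_I|\geq cb_j^2$ with probability at least $1/4$,
independently of the others. The product of those $y_I$ divides~$x$.
\end{proof}

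\section{Finite uniform distributions and Boltzmann measures}\label{sec:boltz}

The measure $\muk$ is $\nu_t$ conditioned on $|y|=k$. Removing such a
conditioning by a local limit theorem is a classical method, see Diaconis and
Freedman~\cite{DF} and Arratia and Tavar\'e~\cite{AT}. In this section we put:
\[
\ell=k/n\,,\qquad\varsigma=\sqrt{n\ell^3}\,,\qquad m=\lfloor\min(\ell,n/16)\rfloor\,.
\]

\subsection{Removing the conditioning}

\begin{lemma}\label{lem:llt}
Assume that $\ell\to\infty$ and that $k/n^2$ has a finite limit. There is
$t=qe^{-s}$, with $s=0$ if this limit is positive and $s\sim1/(4\ell^2)$ if it
is zero, such that $\varsigma\,\nu_t(|y|=k)$ has a positive limit.
\end{lemma}

\begin{proof}
Let $\chi(\theta)=e^{\ii k\theta}H_n(t)/H_n(te^{-\ii\theta})$. By Fourier
inversion:
\[
\varsigma\,\nu_t(|y|=k)=\frac1{2\pi}\int_{|u|\leq\pi\varsigma}\chi(u/\varsigma)\,du\,.
\]
Since $m\asymp\ell$, Lemma~\ref{lem:smooth} with $J=\emptyset$ bounds the
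integrand by $(1+cu^2)^{-1}$. So it is enough to find its pointwise limit.

If $k/n^2$ has a positive limit, Lemma~\ref{lem:cumulants} shows that
$n^2\nu_q(|y|=k)$ tends to the density of $\Gamma$ at that limit.

If $k/n^2\to0$, then $n/\ell\to\infty$. By \eqref{eq:sinh}, uniformly on the
complex disc $|v-1/4|\leq1/8$:
\[
\frac\ell n\Bigl(\Lambda_n\bigl(v/\ell^2\bigr)-\Lambda_n\bigl(1/(4\ell^2)\bigr)\Bigr)
\longrightarrow\sqrt v-\frac12\,.
\]
The derivatives converge as well. So there is a real $s\sim1/(4\ell^2)$ with
$\Lambda_n'(s)=k$. Moreover $\Lambda_n''(s)\sim-2\varsigma^2$, and
$\Lambda_n'''=O(n\ell^5)=o(\varsigma^3)$ within distance $c/\ell^2$ of~$s$. As
$1/\varsigma=o(\ell^{-2})$, Taylor's formula gives
$\chi(u/\varsigma)\to e^{-u^2}$.
\end{proof}

\begin{proposition}\label{prop:ensembles}
In the setting of Lemma~\ref{lem:llt}, assume that $b_j=o(n)$ and
$nb_j^3=O(\ell^4)$. Then:
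\[
\|\muk-\mui\|_j=\|\nu_t-\nu_q\|_j+o(1)\,.
\]
\end{proposition}

\begin{proof}
The assumptions imply $b_j=o(\ell)$. Let $J=J(X_j)$. By Fourier inversion, the
density of $\muk$ with respect to $\PP$ on the first $j$ factors is $Z(s)\,\Xi$,
where
\[
\Xi=\int_{|u|\leq\pi\varsigma}\frac{Z(s+\ii u/\varsigma)}{Z(s)}\,\chi(u/\varsigma)\,du
\Bigm/\int_{|u|\leq\pi\varsigma}\chi(u/\varsigma)\,du\,.
\]
The denominator has a positive limit. The first integrand has modulus
$|Q_J(te^{-\ii u/\varsigma})|/Q_J(t)$. By Proposition~\ref{prop:gaps}:
\[
\ell^{-6}\,\E\sum_im_i^6\leq Cnb_j^5\ell^{-6}=O(b_j^2/\ell^2)\longrightarrow0\,.
\]
So, with probability tending to~$1$, all gaps have size at most~$m$, and then
this modulus is at most $(1+cu^2)^{-1}$ by Lemma~\ref{lem:smooth}.

For $u$ in a bounded interval, $|s+\ii u/\varsigma|=O(\ell^{-2})$. By the same
estimate, \eqref{eq:logZ} applies, with an error that tends to $0$ in
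probability uniformly in~$u$. Up to this error,
$\log\bigl(Z(s+\ii u/\varsigma)/Z(s)\bigr)$ is
$O\bigl(|M|/\varsigma+V/(\varsigma\ell^2)\bigr)$. This tends to $0$ in
probability by \eqref{eq:fisher}, since $nb_j^3$ is both $o(\varsigma^2)$ and
$O(\ell^4)$.

Hence $\Xi\to1$ in probability. The function $v\mapsto(1-e^v)_+$ is bounded and
Lipschitz, so
\[
\|\muk-\nu_q\|_j=\E(1-Z(s)\,\Xi)_+=\E(1-Z(s))_++o(1)\,.
\]
We conclude with Corollary~\ref{cor:gaps}, point~1.
\end{proof}

\subsection{Telling the measures apart}

Given $b\leq n$, fix $\lfloor n/b\rfloor$ disjoint intervals $I$ of size~$b$. Let
$\G_b$ be the $\sigma$-algebra generated by the braids $y_I\wedge\Delta^j$.
These braids are functions of $(X_1,\dots,X_j)$, and they are independent under
Boltzmann measures.

\begin{lemma}\label{lem:hellinger}
If $2\leq b\leq\min(b_j,n)$ and $0\leq s\leq b^{-2}$, then the total variation
distance between $\nu_{qe^{-s}}$ and $\nu_q$ on $\G_b$ is at least
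$1-\exp(-cnb^3s^2)$.
\end{lemma}

\begin{proof}
Let $\mathfrak h$ be the Hellinger affinity between the two laws of one braid
$y_I\wedge\Delta^j$. A value $z$ with $\tau(z)<j$ is taken only when $y_I=z$.
Hence:
\[
2(1-\mathfrak h)\geq\sum_{z\in\br b,\ \tau(z)<j}\nu_{b,q}(\{z\})
\Bigl(e^{(\Lambda_b(s)-s|z|)/2}-1\Bigr)^2.
\]
The variable $\Gamma$ has no atom. So there is $\varepsilon>0$ such that, for
large~$b$, every interval of length $2\varepsilon b^2$ contains $|z|$ with
$\nu_{b,q}$-probability at most $1/4$. Since $f_j(b)\geq1/2$, the conditions
$\tau(z)<j$ and $\bigl|\Lambda_b(s)-s|z|\bigr|\geq\varepsilon sb^2$ hold
together with probability at least $1/4$. Thus $1-\mathfrak h\geq cs^2b^4$. For
bounded~$b$, the term $z=\unit$ gives the same inequality, as
$\Lambda_b(s)\geq cs$. The distance on $\G_b$ is at least
$1-\mathfrak h^{\lfloor n/b\rfloor}$.
\end{proof}

\begin{proposition}\label{prop:far}
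If $b_j=o(n)$ and $\ell^4=o(nb_j^3)$, then $\|\muk-\mui\|_j\to1$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:gaps} we may replace $\mui$ with~$\nu_q$. We may also
assume that $\ell$ has a limit $\ell_0\in[0,\infty]$.

\emph{Case $\ell_0=\infty$.}\quad We have $\ell=o(n)$. Take $t=qe^{-s}$ from
Lemma~\ref{lem:llt}, and $b=\min(b_j,m)$. Then $nb^3s^2\to\infty$. By
Lemma~\ref{lem:hellinger}, there are events $E\in\G_b$ with $\nu_q(E)\to1$ and
$\nu_t(E)\to0$. Let $J$ have as gaps the chosen intervals and the remaining
singletons. Under $\nu_t$, the $J$-reduced part $y'$ of $y$ is independent of
the~$y_I$. Lemma~\ref{lem:smooth} and Fourier inversion give
$\nu_t(|y'|=a)\leq C/\varsigma$ for all~$a$. Hence
\[
\muk(E)\leq\frac{C\,\nu_t(E)}{\varsigma\,\nu_t(|y|=k)}\longrightarrow0\,.
\]

\emph{Case $\ell_0<\infty$.}\quad Let $N$ be the number of odd $i$ such that
$\sigma_i\leq X_1$. Under $\nu_t$ it is binomial with parameters
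$\lfloor n/2\rfloor$ and~$t$. Under $\muk$ we have $N\leq k$, which settles the
case $\ell_0=0$. Assume $\ell_0>0$.

By Lemma~\ref{lem:theta}, the function $g(t)=t\zeta'(t)/\zeta(t)$ is continuous
on $[0,q)$, vanishes at~$0$, and tends to infinity at~$q$. Let $t<q$ be the least
solution of $g(t)=\ell_0$, and fix $t'\in(0,t)$. By the same lemma, the length
has mean $ng(t')+O(1)$ and variance $O(n)$ under~$\nu_{t'}$. So there is
$k'=ng(t')+O(\sqrt n)$ with $\nu_{t'}(|y|=k')\geq1/n$, and $k'\leq k$ for
large~$n$. Multiplication by $\sigma_1$ is injective, hence:
\[
\lambda_n(k)\geq\lambda_n(k')\geq\bigl(\zeta(t')\,t'^{-g(t')}\bigr)^ne^{-o(n)}\,.
\]
Letting $t'$ tend to~$t$, we get
$\nu_t(|y|=k)=H_n(t)t^k\lambda_n(k)\geq e^{-o(n)}$. The event
$E=\{N\geq(q+t)n/4\}$ satisfies $\nu_q(E)\to1$ and $\nu_t(E)\leq e^{-cn}$, by
Hoeffding's inequality. Therefore $\muk(E)\to0$.
\end{proof}

\section{Range of validity of the Markov approximation}\label{sec:main}

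\subsection{Exponential bounds}

\begin{theorem}\label{thm:exp}
There are absolute constants $c,C>0$ such that, for all $n\geq3$ and all
$k,L\geq1$:
\[
d_n(k,L)\leq Ce^{-c(k-L)/n^2}\quad\text{in }\br n\,,\qquad\qquad
d_n(k,L)\leq Ce^{-c(k-L)}\quad\text{in }\dbr n\,.
\]
\end{theorem}

\begin{proof}
We have $d_n(k,L)=\sum_\bx\mui(\bx)\bigl(1-\muk(\bx)/\mui(\bx)\bigr)_+$, the sum
ranging over the values of $\Pi_L$ on infinite braids. The ratio is given
by~\eqref{eq:ratio}.

In $\br n$, we may assume $k\geq L+2n^2$. Since $|x|<L+|\Delta|\leq L+n^2/2$, we
have $k-|x|\geq(k-L)/2\geq n^2$, and Proposition~\ref{prop:roots} applies for
large~$n$. For the finitely many other~$n$, we have $U_J(a)=1+O(e^{-ca})$ because
$q_n$ is a simple dominant root.

In $\dbr n$, apply the first estimate of Proposition~\ref{prop:dual} to the terms
with $|x|\leq(k+L)/2$, and the second one to the others.
\end{proof}

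\subsection{A fixed number of factors}

The next proof establishes local asymptotic normality, in the sense of Le Cam
(see~\cite{vdV}), by comparison with independent blocks.

\begin{theorem}\label{thm:profile}
Fix $j\geq1$. The limit $\I_j=\lim_n\I_{n,j}/n$ exists in $(0,\infty)$ and, in
$\br n$:
\[
\lim_{n\to\infty}\ \sup_{k\geq1}\ \Bigl|\,\|\muk-\mui\|_j-
\Bigl(2\Phi\Bigl(\frac{\sqrt{\I_j}\,n^{5/2}}{8k^2}\Bigr)-1\Bigr)\Bigr|=0\,.
\]
\end{theorem}

\begin{proof}
Split the strands into two intervals, of sizes $n'$ and $n''$, and condition on
the two braids $y_I\wedge\Delta^j$. The conditional expectation of $Z(s)$ is the
product of the two corresponding densities. Differentiating at~$0$, we see that
the conditional expectation of $M$ is the sum of two independent centred
variables, with variances $\I_{n',j}$ and $\I_{n'',j}$. Hence $\I_{n,j}$ is
superadditive in~$n$. By Fekete's lemma the limit exists. It is finite by
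\eqref{eq:fisher}, and it is at least $\I_{2,j}/2=\sfv_2(1-q^j)/2>0$.

It is enough to treat sequences $k=k(n)$ along which $k/n^2$ has a limit in
$[0,\infty]$ and $n^{5/2}/(4k^2)\to u\in[0,\infty]$. If $u=\infty$, apply
Proposition~\ref{prop:far}. If $k/n^2\to\infty$, apply Theorem~\ref{thm:exp} and
\eqref{eq:sandwich} with $L=jn^2$. In the remaining cases,
Proposition~\ref{prop:ensembles} gives:
\[
\|\muk-\mui\|_j=\E(1-Z(s))_++o(1)\,,\qquad\text{with }s\geq0,\quad s\sqrt n\to u\,.
\]

By \eqref{eq:logZ}, \eqref{eq:fisher} and Proposition~\ref{prop:gaps}, we have
$\E\log Z(s)\to-u^2\I_j/2$. Fix~$b$, and put $\iota_b=\I_{b,j}/b$ and
$Z_b=\E[Z(s)\mid\G_b]$. The variable $Z_b$ is a product of $\lfloor n/b\rfloor$
independent copies of the density for $b$ strands. By \eqref{eq:logZ}, the
central limit theorem and the law of large numbers, $\log Z_b$ converges in law
to the normal distribution $\mathcal N(-u^2\iota_b/2,u^2\iota_b)$. Its mean
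converges to $-u^2\iota_b/2$. The ratio $R=Z(s)/Z_b$ has mean~$1$, so that:
\[
\E[R-1-\log R]\longrightarrow u^2(\I_j-\iota_b)/2\,.
\]
This limit tends to $0$ as $b\to\infty$, which forces $R$ to be close to $1$ in
probability. Hence $\log Z(s)$ converges in law to $\mathcal N(-v^2/2,v^2)$, with
$v=u\sqrt{\I_j}$. For a variable $Y$ with this law,
$\E(1-e^Y)_+=2\Phi(v/2)-1$.
\end{proof}

\subsection{The general threshold}

\begin{theorem}\label{thm:main}
In $\br n$, let $n\to\infty$, and let $k=k(n)\geq1$ and $L=L(n)\geq n$ be
arbitrary integers. Put $W=\min(n^{1/2}L^{3/4},n^2)$.
\begin{enumerate}
\item We have $\sup_{k'\geq k}d_n(k',L)\to0$ if and only if $(k-L)/W\to+\infty$.
\item If $L=o(n^2)$, then $d_n(k,L)\to0$ if and only if $k/W\to\infty$.
\item If $k=o(L+W)$, then $d_n(k,L)\to1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Sufficiency.}\quad It is enough to show that $d_n(k,L)\to0$ along every
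sequence with $(k-L)/W\to+\infty$. If $(k-L)/n^2\to\infty$, this is
Theorem~\ref{thm:exp}. So we may assume that $k-L=O(n^2)$. Then $W=o(n^2)$,
hence $L=o(n^2)$. We may assume that $k/n^2$ has a finite limit. The hypothesis
gives $L^3/n^2=o(\ell^4)$, and in particular $\ell\to\infty$.

Let $j$ be least such that $b_j\geq\max(b_*,L/(c_1n))$. By \eqref{eq:bj},
$b_j\leq CL/n$. Thus $b_j=o(n)$ and $nb_j^3=o(\ell^4)$.
Proposition~\ref{prop:ensembles} and Corollary~\ref{cor:gaps} show that
$\|\muk-\mui\|_j\to0$ and $\mui(S_j<L)\to0$. We conclude
by~\eqref{eq:sandwich}.

\medskip
\emph{Lower bounds for $L=o(n^2)$.}\quad Here $L=o(W)$. Fix
$\varepsilon\in(0,1)$, and let $j$ be least such that $b_j\geq\varepsilon L/n$.
Again $b_j\leq CL/n=o(n)$. Either $j=1$ or $L>nb_{j-1}/\varepsilon$. So
\eqref{eq:sandwich} and Corollary~\ref{cor:gaps}, point~2, give:
\[
d_n(k,L)\geq\|\muk-\mui\|_j-C\varepsilon^5-o(1)\,.
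\]
If $k=o(W)$, then $\ell^4=o(nb_j^3)$. Proposition~\ref{prop:far} gives
$d_n(k,L)\to1$, since $\varepsilon$ is arbitrary.

If $k\asymp W$, then $\ell^4\asymp L^3/n^2$ and $b_j=o(\ell)$. Apply
Proposition~\ref{prop:ensembles}, and Lemma~\ref{lem:hellinger} with $b=b_j$ and
$s\sim1/(4\ell^2)$. We get
\[
\liminf d_n(k,L)\geq1-e^{-c\varepsilon^3}-C\varepsilon^5\,,
\]
with $c$ and $C$ independent of~$\varepsilon$. This is positive for
small~$\varepsilon$. All three points are now proved when $L=o(n^2)$.

\medskip
\emph{Lower bounds for $L\geq cn^2$.}\quad Here $W\asymp n^2$. Point~3 is clear,
since it concerns $k<L$. For point~1, suppose that $k\leq L+O(n^2)$ and that the
supremum tends to~$0$. Then $d_n(L+Nn^2,L)\to0$ for every integer $N\geq N_0$,
for some $N_0\geq2$. For each such~$N$, the ratio \eqref{eq:ratio} evaluated at
$\Pi_L$ tends to $1$ in $\mui$-probability. By a diagonal argument, we can choose
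for each $n$ one value $\bx$ of $\Pi_L$ such that, with $J=J(\bx)\neq\Sigma$:
\begin{equation}\label{eq:allN}
U_J(L+Nn^2-|x|)-U_\emptyset(L+Nn^2)\longrightarrow0\qquad\text{for every }N\geq N_0\,.
\end{equation}
We show that no sequence of sets $J$ behaves in this way.

Order the gap sizes of $J$ decreasingly, completing the list with zeros. Along a
subsequence, for all $i$ and~$p$:
\[
\frac{m_i}n\to\alpha_i\,,\qquad\phi_p(J)\to\phi_p\,,\qquad
\frac{|x|-L}{n^2}\to\vartheta\in[0,\tfrac12]\,,\qquad
\frac{|x|}{n^2}\to\lambda\in(0,\infty]\,.
\]
By Proposition~\ref{prop:roots} and dominated convergence, \eqref{eq:allN}
becomes:
\[
\sum_{p\geq2}(-1)^{p+1}p^2\bigl(\phi_p-e^{-\pi^2(p^2-1)\lambda}\bigr)\,
e^{-\pi^2(p^2-1)(N-\vartheta)}=0\qquad\text{for every }N\geq N_0\,.
\]
Since $|\phi_p|\leq e^{Cp}$, a first non-zero term would dominate the sum as
$N\to\infty$. Hence:
\begin{equation}\label{eq:gauss}
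\phi_p=e^{-\pi^2(p^2-1)\lambda}\qquad\text{for all }p\geq2\,.
\end{equation}

We now compute $\phi_p$ from the gaps. By \eqref{eq:taylor}, for $i_0$ large, the
gaps of rank $i>i_0$ contribute to $\phi_p(J)$ a factor
$\exp O(p^2\sum_{i>i_0}m_i^2/n^2)=\exp O(p^2/i_0)$. If $\alpha_1=1$, then
\eqref{eq:sym} gives $\phi_2=-1$, contradicting~\eqref{eq:gauss}. So
$\alpha_1<1$, and \eqref{eq:scaling} gives:
\[
\phi_p=\frac{\Psi(p)}{\Psi(1)}\,,\qquad\text{where}\quad
\Psi(p)=\prod_{i:\,\alpha_i>0}\frac{\sin(\pi p\alpha_i)}{\pi p\alpha_i}
\quad\text{and}\quad\Psi(1)>0\,.
\]
Let $Y=\sum_i\alpha_iY_i$, where the $Y_i$ are independent and uniform on
$[-1,1]$. Then $|Y|\leq1$ and $\E e^{\ii\pi pY}=\Psi(p)$. By \eqref{eq:gauss}, the
variable $Y$ has a density, equal on $[-1,1]$ to
\[
f(v)=\frac12+\Psi(1)\Bigl(\cos\pi v+\sum_{p\geq2}e^{-\pi^2(p^2-1)\lambda}\cos\pi pv\Bigr).
\]
In particular, some $\alpha_i$ is positive. The function $f$ is entire, periodic
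and non-constant. If finitely many $\alpha_i$ are positive, the density of $Y$ is
piecewise polynomial, so $f$ is a polynomial, which is impossible. If infinitely
many are positive, the density of $Y$ is smooth on~$\mathbb R$ and vanishes on
$[1,\infty)$. Then $f$ and all its derivatives vanish at~$1$, which is impossible
as well. This contradiction ends the proof.
\end{proof}

\paragraph*{Example.}
Take $k\sim n^{3/2}$. The Markov chain describes $\Pi_L$ if $L=o(n^{4/3})$, and
the two laws of $\Pi_L$ are asymptotically singular if $L/n^{4/3}\to\infty$. For
a dual braid of the same length, it describes $\Pi_L$ as soon as $k-L\to\infty$.

\section{Extensions}\label{sec:ext}

The results can also be read in terms of a growing number $j$ of factors. By
Sections~\ref{sec:gaps} and~\ref{sec:boltz}, as long as $b_j=o(n)$, the threshold
for $(X_1,\dots,X_j)$ is $k\asymp n^{5/4}b_j^{3/4}$. We have not determined how
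$b_j$ grows with~$j$. This is the braid counterpart of the problem of the height
of directed animals, and Theorem~\ref{thm:main} does not depend on its answer.
Nor do we have a closed form for the constants~$\I_j$.

When $L\geq cn^2$, our proof that a margin $k-L\gg n^2$ is necessary uses all the
lengths $k'\geq k$. We expect that $d_n(k,L)$ itself stays away from $0$ when
$k-L=O(n^2)$, but we have not proved this.

Finally, it is natural to expect the exponents in \eqref{eq:intro} for heaps of
dimers on a segment, and for the Artin-Tits monoids of types $B$ and~$D$.

\end{document}
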